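# Freeness between Shi and Ish by finite differences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abe, Tran and Tsujie proved that the cones over the arrangements between Shi and Ish are free, and that only the Ish cone is supersolvable. We give a one-page proof: we write down a basis and verify Saito's criterion by evaluating at a single point. Independently, we give a short proof of the general theorem from which they deduced their result, that king and coking elimination preserve freeness, and we remove one of its two hypotheses.

## 1. Introduction

The *cone* $\mathbf c\mathcal A$ over an affine hyperplane arrangement $\mathcal A$ consists of the hyperplane $z=0$ and the hyperplanes of $\mathcal A$ homogenized with the new variable $z$. For a central arrangement $\mathcal B$, let $D(\mathcal B)$ be the module of polynomial vector fields $\theta$ tangent to $\mathcal B$. This means that $\theta(\alpha)$ vanishes on each hyperplane $\alpha=0$ of $\mathcal B$. The arrangement is *free* if $D(\mathcal B)$ is a free module. Its *exponents* are then the degrees of the coefficients of a homogeneous basis. We write $\chi_{\mathcal A}$ for the characteristic polynomial.

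For $2\le k\le \ell$, Duarte and Guedes de Oliveira [DG] introduced the arrangement $\mathcal A_\ell^k$ in $\mathbb R^\ell$. It has two hyperplanes for each pair $1\le i<j\le\ell$:
$$
x_i-x_j=0\qquad\text{and}\qquad
\begin{cases}x_1-x_j=i&\text{if } i<k,\\ x_i-x_j=1&\text{if } i\ge k.\end{cases}
$$
It is the Shi arrangement for $k=2$ and the Ish arrangement for $k=\ell$. The main theorem of Abe, Tran and Tsujie [ATT, Theorem 1.6] is the following.

**Theorem A.** *For $2\le k\le\ell$, the cone $\mathbf c\mathcal A_\ell^k$ is free with exponents $0,1,\ell,\dots,\ell$, where $\ell$ occurs $\ell-1$ times. It is supersolvable if and only if $k=\ell$.*

They deduce freeness from a general stability theorem, which we also reprove. Let $G$ be a loopless digraph on $\{1,\dots,\ell\}$, and let $\psi(i)=[\lambda_i,\mu_i]$ be intervals of integers. The arrangement $\mathcal A(G,\psi)$ consists of
$$
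x_i-x_j=0\quad(i<j),\qquad x_i-x_j=1\quad((i,j)\text{ an edge}),\qquad x_i=c\quad(c\in\psi(i)).
$$
A vertex $v$ is a *coking* if $(i,v)$ is an edge for all $i\ne v$. *Coking elimination* deletes these edges and replaces $\psi(i)$ by $[\lambda_i-1,\mu_i]$ for $i\ne v$. Dually, $v$ is a *king* if $(v,i)$ is an edge for all $i\neq v$. *King elimination* deletes these edges and replaces $\psi(i)$ by $[\lambda_i,\mu_i+1]$ for $i\ne v$.

**Theorem B.** *Suppose that $0\in\psi(i)$ for all $i$, and that one of the following holds.*

- **(C)** *$v$ is a coking, and $[\lambda_i,\mu_i-1]\subseteq\psi(v)$ for all $i\ne v$.*
- **(K)** *$v$ is a king, and $[\lambda_i+1,\mu_i]\subseteq\psi(v)$ for all $i\ne v$.*

*Let $(G',\psi')$ be the result of the corresponding elimination. Then $\mathcal A(G,\psi)$ and $\mathcal A(G',\psi')$ have the same characteristic polynomial, and the cone over one is free if and only if the cone over the other is.*

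The first assertion is [ATT, Theorem 3.1]. The second is [ATT, Theorem 4.1], where it is proved under an additional hypothesis:

- **(Z)** For some integer $n_0\ge0$, we have $n_0+2\le|\psi(v)|\le n_0+3$ and $n_0+1\le|\psi(i)|\le n_0+3$ for all $i\ne v$.

### Previous proofs

The proof of freeness in [ATT] combines three ingredients:

- the Ziegler–Yoshinaga–Abe freeness criterion [AY];
- the Abe–Nuida–Numata classification of a family of free multiplicities on the braid arrangement [ANN];
- a case analysis of rank-three localizations, using seven propositions and a list of thirteen digraphs.

Theorem A is then obtained by induction, using modular coatoms. Mücksch, Röhrle and Tran [MRT, §7] later proved the stronger properties of inductive freeness and flag-accuracy for a larger family, the Shi descendants. Their route uses addition–deletion and simplicial vertices.

The two extreme cases were known earlier. Athanasiadis [A98] treated the Shi arrangement by addition–deletion, and Suyama and Terao [ST] found a basis for it. Suyama and Yoshinaga [SY] expressed a basis by discrete integrals, and verified it using multiarrangements and Ziegler's criterion. Their construction is adapted to arrangements between Linial and Shi in [GLP]. Abe, Suyama and Tsujie [AST] proved that the Ish cone is supersolvable and found a basis for it.

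### What is new

Section 2 is a complete proof of Theorem A. The only result it quotes for freeness is Saito's criterion. It needs no induction, auxiliary arrangements, multiarrangements or characteristic polynomials. Our vector fields combine the product formula of [AST] with the discrete integrals of [SY]. To our knowledge, the basis for $2<k<\ell$ is new, as is the one-point verification, which works for all $k$.

Sections 3 and 4 prove Theorem B and are independent of Section 2. The new idea is that a difference operator maps one module of vector fields bijectively onto another. None of the three ingredients listed above is used, and hypothesis (Z) is not needed.

## 2. Proof of Theorem A

We use two textbook facts about a central arrangement $\mathcal B$ in dimension $n$.

**Saito's criterion** [OT, Theorem 4.23]. If $n$ homogeneous elements of $D(\mathcal B)$ are linearly independent over the polynomial ring and their degrees sum to $|\mathcal B|$, then they form a basis.

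**Supersolvability** [BEZ, Theorem 4.3], [OT, Theorem 4.58]. The arrangement $\mathcal B$ is supersolvable if and only if there is a chain $\varnothing=\mathcal B_0\subset\dots\subset\mathcal B_m=\mathcal B$ with two properties:

- $\mathcal B_i$ consists of all hyperplanes of $\mathcal B$ containing some flat of codimension $i$;
- the intersection of any two distinct hyperplanes of $\mathcal B_i\setminus\mathcal B_{i-1}$ lies in a hyperplane of $\mathcal B_{i-1}$.

In that case the nonzero exponents are the numbers $|\mathcal B_i\setminus\mathcal B_{i-1}|$.

### The basis

Use the coordinates $x_1,y_2,\dots,y_\ell$, where $y_j=x_1-x_j$. The $\ell(\ell-1)$ hyperplanes of $\mathcal A_\ell^k$ become
$$
\text{(a) } y_i=y_j\ \ (2\le i<j),\qquad
\text{(b) } y_j=c\ \ (0\le c<\min(j,k)),\qquad
\text{(c) } y_j=y_i+1\ \ (k\le i<j).
$$
For $2\le s<k$, put
$$
F_s(t)=\prod_{c=0}^{s-1}(t-c)\prod_{j>s}(t-y_j).
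$$
For $k\le s\le\ell$, put
$$
g_s(t)=\prod_{c=0}^{k-2}(t-c)\prod_{k\le i<s}(t-y_i)\prod_{j>s}(t+1-y_j),
$$
and let $F_s$ be the polynomial with
$$
F_s(0)=0,\qquad F_s(t+1)-F_s(t)=g_s(t).
$$
The polynomial $g_s$ has total degree $\ell-1$ in $t,y_2,\dots,y_\ell$, and summing a power of $t$ raises its degree by one. So every $F_s$ has total degree at most $\ell$. Define
$$
\theta_s=\sum_{j=2}^{\ell}F_s(y_j)\,\frac{\partial}{\partial y_j}\qquad(2\le s\le\ell).
$$

**Tangency.** Every $\theta_s$ is clearly tangent to the hyperplanes (a).

Let $s<k$. Then $F_s(y_j)=0$ for $j>s$. This settles (c), and also (b) when $j>s$. For (b) with $j\le s$ we have $c<s$, so $F_s(c)=0$.

Let $s\ge k$. Then $F_s(0)=\dots=F_s(k-1)=0$, which settles (b). On a hyperplane (c) we have $F_s(y_j)-F_s(y_i)=g_s(y_i)$. This vanishes there, because $i<j$ forces $i<s$ or $j>s$.

**Independence.** Evaluate at the point $y_j=k+\ell-j$, so that $y_\ell,y_{\ell-1},\dots,y_2$ are the consecutive integers starting at $k$. We claim that at this point
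$$
F_s(y_j)=0\quad(j>s),\qquad F_s(y_s)\ne0.
$$
For $s<k$ this is visible from the product. For $s\ge k$, the roots of $g_s$ are $0,1,\dots,y_s-2$, together with the numbers $y_i>y_s$ for $k\le i<s$. Hence $F_s$ vanishes at $0,1,\dots,y_s-1$, while $F_s(y_s)=g_s(y_s-1)\ne0$. The matrix $(F_s(y_j))$ is thus triangular with nonzero diagonal at this point, so the $\theta_s$ are independent.

**Conclusion.** Homogenize the coefficients of each $\theta_s$ to degree $\ell$ using $z$. Adjoin $\partial/\partial x_1$ and the Euler field $z\partial_z+x_1\partial_{x_1}+\sum_j y_j\partial_{y_j}$. We obtain $\ell+1$ independent homogeneous elements of $D(\mathbf c\mathcal A_\ell^k)$, with degree sum
$$
\ell(\ell-1)+0+1=|\mathbf c\mathcal A_\ell^k|.
$$
By Saito's criterion they form a basis.

### Supersolvability

If the cone is supersolvable, its exponents force $|\mathcal B_2|=\ell+1$. So some flat of codimension two lies on $\ell+1$ hyperplanes.

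If this flat lies in $z=0$, the other hyperplanes through it come from one parallel class of $\mathcal A_\ell^k$, and a class has at most $k$ members. Otherwise the hyperplanes through it come from pairwise nonparallel ones. There are then at most $3\le k+1$ of them, since a two-dimensional space contains at most three of the forms $x_i-x_j$ with $i<j$. In both cases $\ell+1\le k+1$, so $k=\ell$.

Conversely, let $k=\ell$. Take the chain of flats obtained by setting $z,y_\ell,y_{\ell-1},\dots,y_2$ equal to zero in turn. The hyperplanes added at the step $y_s=0$ are $y_s=cz$ for $0\le c<s$ and $y_s=y_j$ for $j>s$. Eliminating $y_s$ between two of these gives $z=0$, or $y_j=cz$ with $c<s<j$, or $y_i=y_j$ with $i,j>s$. Each of these is an earlier hyperplane, so the cone is supersolvable. ∎

## 3. A shift theorem

Let $V$ be a set with $r+1$ elements, and let $a=(a_{ij})$ be nonnegative integers indexed by the ordered pairs of distinct elements of $V$. Let $\mathcal A(a)$ be the arrangement in $\mathbb R^V$ with hyperplanes
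$$
x_i-x_j=c\qquad(i\ne j,\ \ c=0,1,\dots,a_{ij}).
$$
Fix $v\in V$, and let $a^+$ be obtained from $a$ by adding $1$ to $a_{iv}$ for every $i\ne v$. We call this *lengthening at $v$*.

**Theorem C.** *Suppose that*
$$
a_{ij}\le a_{iv}+a_{vj}+1\qquad\text{for all distinct } i,j\in V\setminus\{v\}.\tag{T}
$$
*Then the following hold.*

1. $\chi_{\mathcal A(a)}(q)/q=\chi_{\mathcal A(a^+)}(q+1)/(q+1)$.
2. *The cone $\mathbf c\mathcal A(a)$ is free if and only if $\mathbf c\mathcal A(a^+)$ is. Their exponents then have the form $0,1,d_1,\dots,d_r$ and $0,1,d_1+1,\dots,d_r+1$, respectively.*

Inequalities similar to (T) appear in the study of regions [H], characteristic polynomials [CLW] and free multiplicities [D]. Part 1 is a routine use of the counting method of [A96], and we claim no novelty for it. Part 2 appears to be new. Its proof is in the spirit of K. Saito's primitive derivation, a differential operator that shifts multiplicities on Coxeter arrangements (see [SY, §1]).

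We assume (T) for the rest of this section.

### 3.1. Proof of part 1

For every large integer $q$, the value $\chi_{\mathcal A(a)}(q)$ counts the points of $(\mathbb Z/q)^V$ satisfying none of the defining equations. Indeed, a set of these equations is solvable exactly when the signed sum of its constants around each cycle is zero. For large $q$ this condition is the same modulo $q$ as over $\mathbb R$. A solvable set has $q^d$ solutions, where $d$ is the dimension of its real solution set. Inclusion–exclusion now gives Whitney's formula for $\chi_{\mathcal A(a)}(q)$.

Thus $\chi_{\mathcal A(a)}(q)/q$ counts such points with $x_v=0$. The conditions involving $v$ say that the other coordinates are represented by integers with
$$
a_{iv}<x_i<q-a_{vi}.
$$
For these integers and $0\le c\le a_{ij}$, condition (T) gives $-q<x_i-x_j-c<q$. So the remaining conditions are just $x_i-x_j\ne c$ in $\mathbb Z$.

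The same description applies to $a^+$ and $q+1$, with every range moved up by one. Adding $1$ to each $x_i$ with $i\ne v$ is therefore a bijection between the two sets being counted. ∎

### 3.2. The difference operator

Freeness and exponents are unchanged by extension of scalars, so we now work over $\mathbb C$. Put
$$
t=x_v,\qquad R=\mathbb C[z,\ x_i\ (i\ne v)],\qquad S=R[t].
$$
Let $M(a)$ consist of the $\theta\in D(\mathbf c\mathcal A(a))$ with $\theta(z)=\theta(x_v)=0$. If $\theta_E$ is the Euler field, then
$$
D(\mathbf c\mathcal A(a))=S\theta_E\ \oplus\ S\sum_{i\in V}\partial_{x_i}\ \oplus\ M(a).
$$
So $M(a)$ is a finitely generated graded module of rank $r$, and it is free exactly when the cone is free.

Writing $f_i=\theta(x_i)$, we identify $M(a)$ with the tuples $(f_i(t))_{i\ne v}$ of elements of $R[t]$ such that
$$
f_i(x_i+cz)=0\qquad(-a_{iv}\le c\le a_{vi}),\tag{1}
$$
$$
f_i\equiv f_j\pmod{x_i-x_j-cz}\qquad(0\le c\le a_{ij}).\tag{2}
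$$
For $M(a^+)$ the only change is that the range in (1) begins at $-a_{iv}-1$. Call that condition $(1^+)$.

**Lemma 1.** *The operator*
$$
\Delta f(t)=\frac{f(t)-f(t-z)}{z},
$$
*applied to each coordinate, is an $R$-linear bijection $M(a^+)\to M(a)$ that lowers degrees by one.*

*Proof.* We have $\Delta t^m=mt^{m-1}+(\text{lower powers of }t)$. So $\Delta$ maps $R[t]$ onto itself with kernel $R$, and likewise modulo any linear form of $R$. Every tuple $g$ is therefore $\Delta f$ for a unique tuple $f$ with $f_i(x_i)=0$ for all $i$. All elements of $M(a^+)$ have this normalization. It remains to show that $f\in M(a^+)$ if and only if $g\in M(a)$.

Condition (1) for $g$ says that $f_i$ takes the same value at all the points $x_i+cz$ with $-a_{iv}-1\le c\le a_{vi}$. Since $f_i(x_i)=0$, this is equivalent to $(1^+)$ for $f$. Also, (2) for $f$ implies (2) for $g$, by $R$-linearity.

Finally, let $g\in M(a)$, and work modulo $x_i-x_j-cz$, where $0\le c\le a_{ij}$. Then $\Delta(f_i-f_j)=0$, so $f_i-f_j$ is constant in $t$. By $(1^+)$,
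$$
f_j(x_j+mz)=0\quad(0\le m\le a_{vj}),\qquad f_i(x_j+mz)=0\quad(c-a_{iv}-1\le m\le c).
$$
By (T), the integer $m=\min(c,a_{vj})$ lies in both ranges. So the constant is zero, and $f$ satisfies (2). ∎

The bijection is not $S$-linear. The next lemma lets us transfer freeness nevertheless.

**Lemma 2.** *Let $P$ be a finitely generated graded $S$-module. Suppose that $P$ is free over $R$, has the Hilbert series of a graded free $S$-module $N$ of rank $r$, and is locally free at every point of $\mathbb C^{r+2}$ outside some line. Then $P\cong N$.*

*Proof.* We may assume $P\neq0$. The $r+1$ variables of $R$ form a regular sequence on $P$. By the Auslander–Buchsbaum formula $\operatorname{pd}P+\operatorname{depth}P=r+2$ [E, Chapter 19], the minimal graded free resolution has the form
$$
0\to P_1\xrightarrow{\ \varphi\ }P_0\to P\to0.
$$
Comparing Hilbert series gives $P_0\cong N\oplus P_1$.

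Suppose that $P_1\ne0$, and let $e$ be a basis element of $P_1$ of least degree. Let $\mathfrak m$ be the ideal generated by the variables. By minimality $\varphi(e)\in\mathfrak mN\oplus\mathfrak mP_1$. But $\mathfrak mP_1$ is zero in the degree of $e$, so $\varphi(e)\in\mathfrak mN$.

The $r$ coordinates of $\varphi(e)$ vanish at the origin of $\mathbb C^{r+2}$, so their common zero set has dimension at least two. It therefore contains a point $p$ where $P$ is locally free. The resolution splits locally at $p$, so the matrix $\varphi(p)$ is injective. Yet it has a zero column, a contradiction. Hence $P_1=0$ and $P\cong N$. ∎

### 3.3. Localizations

For a central arrangement $\mathcal B$ and a point $p$, let $\mathcal B_p$ consist of the hyperplanes through $p$. The modules $D(\mathcal B)$ and $D(\mathcal B_p)$ agree locally at $p$, because the other defining forms are units there. We use two classical facts.

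- If $\mathcal B$ is free, then so is every $\mathcal B_p$ [OT, Theorem 4.37].
- The graphic arrangement $\{x_i=x_j: ij\text{ an edge of }\Gamma\}$ is free if and only if $\Gamma$ is *chordal*, that is, has no induced cycle of length at least four (Stanley; see [ER, Theorem 3.3]).

For $p\in\mathbb C^V$, let $\Gamma_a(p)$ be the graph on $V$ in which $i$ and $j$ are adjacent when $p_i-p_j$ is an integer in $[-a_{ji},a_{ij}]$. In the coordinates $x_i-p_iz$, the hyperplanes of $\mathbf c\mathcal A(a)$ through $(p,1)$ form the graphic arrangement of $\Gamma_a(p)$.

**Lemma 3.** *All the graphs $\Gamma_a(p)$ are chordal if and only if all the graphs $\Gamma_{a^+}(p)$ are chordal.*

*Proof.* Take an induced cycle of length at least four in a graph of either family. We reproduce it in the other family by moving $p_v$. There is nothing to do if the cycle avoids $v$. So let it be $v,i_1,\dots,i_m$, with $m\ge3$. After subtracting a constant from all coordinates, we may assume that the coordinates on the cycle are integers.

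For $i\ne v$ on the cycle, consider the real interval
$$
J_i=[\,p_i-a_{iv}-1,\ p_i+a_{vi}\,].
$$
For integer $p_v$, the vertex $v$ is adjacent to $i$ in $\Gamma_{a^+}(p)$ exactly when $p_v\in J_i$. It is adjacent to $i$ in $\Gamma_a(p)$ exactly when $p_v-\frac12\in J_i$. Put
$$
K=J_{i_2}\cup\dots\cup J_{i_{m-1}},\qquad W=(J_{i_1}\cap J_{i_m})\setminus K.
$$
We know that $W\ne\varnothing$, and it suffices to show that $W$ meets both $\mathbb Z$ and $\mathbb Z+\frac12$.

Adjacent vertices have intersecting intervals: if $0\le p_i-p_j\le a_{ij}$, then $\min(p_i,\,p_j+a_{vj})\in J_i\cap J_j$ by (T). Hence $K$ is an interval $[u,w]$ that meets both $J_{i_1}$ and $J_{i_m}$. All endpoints are integers. If $W$ has a point above $w$, then both $J_{i_1}$ and $J_{i_m}$ contain $[w,w+1]$, so $W$ contains $w+\frac12$ and $w+1$. Otherwise $W$ has a point below $u$, and likewise contains $u-\frac12$ and $u-1$. ∎

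### 3.4. Proof of part 2

We use induction on $|V|$, the case $|V|=1$ being trivial. Let $b,b'$ be $a,a^+$ in either order, and suppose that $\mathbf c\mathcal A(b')$ is free.

By Lemma 1, $M(b)$ is free over $R$ and has the Hilbert series of the free $S$-module $M(b')$ with degrees shifted by one. Lemma 2 will give both freeness and the exponents, once we show that $M(b)$ is locally free outside the line
$$
L=\{z=0,\ \text{all }x_i\text{ equal}\}.
$$
It suffices to show that the hyperplanes of $\mathbf c\mathcal A(b)$ through any point outside $L$ form a free arrangement. After scaling, the point is $(p,1)$ or $(p,0)$.

*The point $(p,1)$.* Since $\mathbf c\mathcal A(b')$ is free, all the graphs $\Gamma_{b'}$ are chordal. By Lemma 3, $\Gamma_b(p)$ is chordal, so its graphic arrangement is free.

*The point $(p,0)$.* Partition $V$ into blocks $U$ according to the value of $p_i$. There are at least two blocks, since $(p,0)\notin L$. The hyperplanes through $(p,0)$ form the cone over the product of the arrangements $\mathcal A(b|_U)$. The module of tangent fields with $\theta(z)=0$ is the direct sum of the corresponding modules for the blocks, with scalars extended to $S$. So this cone is free if and only if every $\mathbf c\mathcal A(b|_U)$ is free.

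The same statement for $b'$ shows that every $\mathbf c\mathcal A(b'|_U)$ is free. If $v\notin U$, then $b|_U=b'|_U$. The block containing $v$ inherits (T), so the induction hypothesis applies to it. Thus every $\mathbf c\mathcal A(b|_U)$ is free. ∎

## 4. Proof of Theorem B

The map $x\mapsto-x$ reverses all edges and negates all intervals. It turns case (K) into case (C), so we assume (C). Then
$$
\lambda_v\le\lambda_i,\qquad \mu_i\le\mu_v+1\qquad(i\ne v).\tag{3}
$$
This also holds when $[\lambda_i,\mu_i-1]$ is empty, because then $\lambda_i=\mu_i=0\in\psi(v)$.

Introduce a coordinate $x_0$ and replace each $x_i$ by $x_i-x_0$. This multiplies the characteristic polynomial by its variable and does not affect freeness of the cone. It turns $\mathcal A(G,\psi)$ into $\mathcal A(a)$ on $V=\{0,1,\dots,\ell\}$, where for $i,j\ge1$
$$
a_{i0}=\mu_i,\qquad a_{0i}=-\lambda_i,\qquad
a_{ij}=\begin{cases}1&\text{if }(i,j)\text{ is an edge},\\0&\text{otherwise.}\end{cases}
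$$
Define $a'$ from $(G',\psi')$ in the same way.

**Lengthen $a$ at $0$.** Condition (T) holds because $a_{ij}\le1$ for $i,j\ge1$. The result corresponds to the digraph $G$ with intervals $[\lambda_i,\mu_i+1]$ for all $i$.

**Lengthen $a'$ at $v$.** Condition (T) is again trivial for $i,j\ge1$. For the pairs $(i,0)$ and $(0,j)$ it reads
$$
\mu_i\le\mu_v+1,\qquad 1-\lambda_j\le-\lambda_v+a'_{vj}+1,
$$
and both inequalities follow from (3). Lengthening restores the deleted edges and extends the interval of $v$ down by one. The result corresponds to the digraph $G$ with intervals $[\lambda_i-1,\mu_i]$ for all $i$.

The two lengthened arrangements are translates of each other, by $x_0\mapsto x_0+1$. Applying Theorem C to each lengthening proves both assertions of Theorem B. ∎

## References

[A96] C. A. Athanasiadis, *Characteristic polynomials of subspace arrangements and finite fields*, Adv. Math. 122 (1996), 193–233.

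[A98] C. A. Athanasiadis, *On free deformations of the braid arrangement*, European J. Combin. 19 (1998), 7–18.

[ANN] T. Abe, K. Nuida and Y. Numata, *Signed-eliminable graphs and free multiplicities on the braid arrangement*, J. London Math. Soc. 80 (2009), 121–134.

[AST] T. Abe, D. Suyama and S. Tsujie, *The freeness of Ish arrangements*, J. Combin. Theory Ser. A 146 (2017), 169–183.

[ATT] T. Abe, T. N. Tran and S. Tsujie, *Vertex-weighted digraphs and freeness of arrangements between Shi and Ish*, arXiv:2108.02518.

[AY] T. Abe and M. Yoshinaga, *Free arrangements and coefficients of characteristic polynomials*, Math. Z. 275 (2013), 911–919.

[BEZ] A. Björner, P. H. Edelman and G. M. Ziegler, *Hyperplane arrangements with a lattice of regions*, Discrete Comput. Geom. 5 (1990), 263–288.

[CLW] Y. Chen, A. Li and S. Wang, *Interval deformations of Coxeter arrangements*, arXiv:2608.29203.

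[D] M. DiPasquale, *Inequalities for free multi-braid arrangements*, arXiv:1705.02409.

[DG] R. Duarte and A. Guedes de Oliveira, *Between Shi and Ish*, Discrete Math. 341 (2018), 388–399.

[E] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.

[ER] P. H. Edelman and V. Reiner, *Free hyperplane arrangements between $A_{n-1}$ and $B_n$*, Math. Z. 215 (1994), 347–365.

[GLP] R. Gao, S. Liao and X. Pan, *Explicit bases for all free cones over Linial–Shi intermediate arrangements of type $A_{\ell-1}$*, arXiv:2612.09575.

[H] G. Hetyei, *Labeling regions in deformations of graphical arrangements*, arXiv:2312.06513.

[MRT] P. Mücksch, G. Röhrle and T. N. Tran, *Flag-accurate arrangements*, arXiv:2302.00343.

[OT] P. Orlik and H. Terao, *Arrangements of Hyperplanes*, Springer, 1992.

[ST] D. Suyama and H. Terao, *The Shi arrangements and the Bernoulli polynomials*, Bull. London Math. Soc. 44 (2012), 563–570.

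[SY] D. Suyama and M. Yoshinaga, *The primitive derivation and discrete integrals*, SIGMA 17 (2021), 038.
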